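\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{note}{Note}
\newtheorem{cor}{Corollary}
\newenvironment{proof}
{\par\smallskip\noindent{\bf Proof.}\quad\rm}{\hfill\rule{2mm}{3mm}\par\medskip}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\rel}{\operatorname{relint}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathbb{R}}

\title{On Nesterov roundings of polytopes with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fukuda and Weibel described the face lattice of the Minkowski sum of a polytope
and its dual, provided that the polytope is \emph{perfectly centered}. We give
two kinds of results on the range of this description. First, every
$d$-polytope with at most $d+3$ vertices or at most $d+3$ facets becomes
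perfectly centered after a projective transformation, so that the description
holds for all these combinatorial types. Second, the bound $d+3$ is \emph{tight}
for $d\geq 40$: a cyclic $d$-polytope with $d+4$ or more vertices has no
antiprism, and so the description fails for each of its realizations. In every
dimension $d\geq 4$, the same is true of all neighborly polytopes with
sufficiently many vertices. Thus Lindstr\"om's problem on interval lattices has
a negative answer for simplicial polytopes and for simple polytopes.
\end{abstract}

\section{Introduction}

The face numbers of a Minkowski sum of polytopes are now known to obey tight
upper bounds \cite{AS}. Its face lattice, however, depends on the relative
position of the summands, and can rarely be read off from their face lattices.
A notable exception is the \emph{Nesterov rounding} $P+P^*$ of a polytope $P$
with dual $P^*$. The polytope $P$ is \emph{perfectly centered} if the relative
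interior of each nonempty face meets the outer normal cone of that face.
Extending a result of Broadie \cite{Broadie}, Fukuda and Weibel
\cite[Theorem~1]{FW} proved that a perfectly centered polytope has the following
property, where $F^D$ is the face of $P^*$ dual to $F$, and \emph{nontrivial}
means nonempty and proper.
\begin{quote}
$(*)$\quad The nontrivial faces of $P+P^*$ are exactly the sums $G+F^D$, where
$G\subseteq F$ are nontrivial faces of $P$.
\end{quote}
The hypothesis is metric, while the conclusion determines the face lattice of
the sum from that of $P$. Our aim is to find out when the hypothesis can be
removed by a good choice of realization.

This is closely tied to a problem of Lindstr\"om \cite{Lindstrom}. Order the
intervals of the face lattice of $P$ by inclusion, and adjoin a least element.
If the result is the face lattice of a polytope, we say that $P$ \emph{has an
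antiprism}, the antiprism being the dual of that polytope. This depends only on
the combinatorial type of $P$, and is invariant under duality. If $(*)$ holds,
then $\conv(P\times\{0\}\cup P^*\times\{1\})$ is an antiprism
\cite{Broadie,Dobbins}. Lindstr\"om asked whether every polytope has one.

Up to dimension three, every combinatorial type has a perfectly centered
realization, see \cite{GrunbaumAnti} and \cite[Theorem~3.4]{Dobbins}. Lawrence
\cite{Lawrence} showed that the antiprism construction preserves perfect
centering. On the other hand, Dobbins \cite[Theorem~3.9]{Dobbins} constructed a
$4$-polytope without an antiprism, by using incidences to fix the projective
shape of one of its polygonal faces. A recent account of the subject is given by
Pavl\'ik \cite{Pavlik}. As far as we know, no simplicial or simple polytope
without an antiprism has been found before.

Our first result removes the hypothesis for polytopes with few vertices, in all
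dimensions.

\begin{thm}\label{thm:few}
Every $d$-polytope with at most $d+3$ vertices, or with at most $d+3$ facets, is
projectively equivalent to a perfectly centered polytope. In particular, it has
a projective image which satisfies $(*)$.
\end{thm}

The proof regards such a polytope as a space of plane polygons with prescribed
normals, following Bavard and Ghys \cite{BG} and Fillastre and Izmestiev
\cite{FI}, and uses the isoperimetric deficit as a Euclidean metric on it.

The next theorem shows that $d+3$ cannot be replaced by $d+4$, even if all
realizations are allowed. We write $C(n,d)$ for the cyclic $d$-polytope with $n$
vertices.

\begin{thm}\label{thm:cyclic}
For $n>d\geq 40$, the following are equivalent:
\begin{enumerate}
\item[(a)] $C(n,d)$ has a perfectly centered realization;
\item[(b)] $C(n,d)$ has an antiprism;
\item[(c)] $n\leq d+3$.
\end{enumerate}
\end{thm}

The transition is abrupt. As $d$ grows, the convex hull of $d+4$ Gaussian points
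in $\RR^d$ has no antiprism with probability tending to one
(Corollary~\ref{cor:gauss}).

In low dimensions we use a different obstruction, which involves only the graph.

\begin{thm}\label{thm:clique}
For every $d$ there is a number $\omega(d)$ such that a $d$-polytope with an
antiprism has at most $\omega(d)$ pairwise adjacent vertices.
\end{thm}

Consequently, every dimension $d\geq4$ contains simplicial polytopes and simple
polytopes without an antiprism, and the equivalence in Theorem~\ref{thm:cyclic}
holds for all but finitely many pairs $(n,d)$ with $d\geq 4$
(Corollary~\ref{cor:neighborly}). We do not know whether there are any
exceptions. In particular, the tightness of the bound $d+3$ is left open for
$4\leq d\leq 39$.

We use standard facts on Gale duality and cyclic polytopes without comment.
They can be found in \cite{Grunbaum,Ziegler}.

\section{Perfectly Centered Polytopes}

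Polytopes are taken to be full-dimensional. For a nonempty face $F$ of $P$, the
\emph{outer normal cone} $\NN(F;P)$ consists of the vectors $c$ for which the set
of maximizers of $\langle c,\cdot\rangle$ on $P$ is exactly $F$. Thus $P$ is
perfectly centered if $\rel(F)\cap\NN(F;P)\neq\emptyset$ for all nonempty faces
$F$, including $P$. The dual of a perfectly centered polytope is perfectly
centered \cite[Lemma~4.4]{Broadie}, \cite[Corollary~2]{FW}.

We denote by $m_F$ the point of $\aff(F)$ nearest to the origin. The following
reformulation is known, see \cite[Lemma~3.3]{Dobbins}.

\begin{lemma}\label{lem:feet}
A polytope $P$ is perfectly centered if and only if $m_F\in\rel(F)$ for every
nonempty face $F$.
\end{lemma}
\begin{proof}
A point of $\rel(F)\cap\NN(F;P)$ is orthogonal to $F$, and so equals $m_F$.

Conversely, assume the condition, and let $G$ be a face having $F$ as a facet.
The vector $m_F-m_G$ is parallel to $G$ and orthogonal to $F$. Since
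$m_G\in\rel(G)$, it is an outer normal of $F$ within $G$. Hence
\[
\langle m_F,x-m_F\rangle=\langle m_F-m_G,x-m_F\rangle<0
\qquad\text{for all }x\in G\setminus F .
\]
Modulo the directions of $F$, the cone of $P$ at $F$ is generated by these
vectors $x-m_F$, as $G$ varies. Therefore $m_F\in\NN(F;P)$.
\end{proof}

\begin{lemma}\label{lem:pyramid}
If $B\subset\RR^{d-1}$ is perfectly centered, then so is the pyramid with base
$B\times\{-1\}$ and apex $(0,1)$.
\end{lemma}
\begin{proof}
The condition of Lemma~\ref{lem:feet} is clear for the apex and for the faces of
the base. Consider the pyramid over a nonempty face $F$ of $B$. Both $(m_F,-1)$
and $(0,1)$ are orthogonal to $F$, so the nearest point of its affine hull lies
on the line through them. It lies strictly between them, because their inner
product is negative.
\end{proof}

\subsection{The isoperimetric deficit}

Let $v_i=(\cos\theta_i,\sin\theta_i)$, $i=1,\ldots,p$, be distinct unit vectors
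in the plane. For $\sigma\in\RR^p$, put
\begin{equation}\label{eq:deficit}
\delta(\sigma)=2\sum_{m\geq2}\frac{1}{m^2-1}
\Bigl|\sum_{i=1}^p\sigma_i\,e^{\sqrt{-1}\,m\theta_i}\Bigr|^2 .
\end{equation}
This quadratic form is positive definite, since the terms $m=2,\ldots,p+1$ give
a nonsingular Vandermonde system.

If a convex polygon has outer normals $v_i$, side lengths $\sigma_i$, perimeter
$L$ and area $A$, then
\begin{equation}\label{eq:hurwitz}
\delta(\sigma)=L^2-4\pi A .
\end{equation}
This is Hurwitz's formula, see \cite{Groemer}. Indeed, if $h$ is the support
function of the polygon, then $h''+h$ is the measure with mass $\sigma_i$ at
$\theta_i$. We have $L=\int h$ and $2A=\int(h^2-h'^2)$, and Parseval's identity
gives \eqref{eq:hurwitz}.

\begin{lemma}\label{lem:lhuilier}
Suppose that the affine space
\[
\Lambda=\Bigl\{\sigma\in\RR^p\;:\;\sum_i\sigma_iv_i=0,\;\sum_i\sigma_i=1\Bigr\}
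\]
contains a point with all coordinates positive. Then the minimizer of $\delta$
on $\Lambda$ has all coordinates positive.
\end{lemma}
\begin{proof}
If the $v_i$ span only a line, then $\Lambda$ is the single point
$(\frac12,\frac12)$.

Otherwise they span the plane positively. The positive points of $\Lambda$ are
then the side lengths of the convex polygons of perimeter one with outer normals
$v_1,\ldots,v_p$. One of these polygons, say $T$, is circumscribed about a
circle. By L'Huilier's theorem, $T$ has the largest area among them. (The mixed
area of $T$ with any of them is half the inradius of $T$, which is the area of
$T$, so this follows from Minkowski's inequality.) By \eqref{eq:hurwitz}, the
side lengths of $T$ give a local minimum of $\delta$ on $\Lambda$. It is the
global minimum by convexity.
\end{proof}

\subsection{Polytopes with at most $d+3$ vertices}

We can now establish the first result.
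\begin{quote}
\textbf{Theorem~\ref{thm:few}}~
Every $d$-polytope with at most $d+3$ vertices, or with at most $d+3$ facets, is
projectively equivalent to a perfectly centered polytope. In particular, it has
a projective image which satisfies $(*)$.
\end{quote}
\begin{proof}
By duality, we may assume that the polytope has $n\leq d+3$ facets. We use
induction on $d$, the case $d\leq1$ being obvious.

The slacks of the $n$ facet inequalities identify the cone over the polytope
with $V\cap\RR^n_{\geq0}$, where $V$ is a subspace of dimension $d+1$. Since the
codimension of $V$ is at most two, there are $g_1,\ldots,g_n\in\RR^2$ with
\[
V=\Bigl\{s\in\RR^n\;:\;\sum_j s_jg_j=0\Bigr\}.
\]
If some $g_j$ is zero, the polytope is a pyramid whose base has $n-1$ facets.
Pyramids over projectively equivalent bases are projectively equivalent, so we
conclude by induction and Lemma~\ref{lem:pyramid}.

Otherwise, we rescale the coordinates so that all the $g_j$ are unit vectors.
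Our polytope is projectively equivalent to
\[
P=H\cap\RR^n_{\geq0},\qquad
H=\Bigl\{s\in V\;:\;\sum_j s_j=1\Bigr\}.
\]
It remains to choose an origin and a Euclidean metric in $H$. For $s\in V$, let
$\sigma(s)$ be obtained by adding together the coordinates $s_j$ that belong to
equal vectors $g_j$. For $\kappa>0$, the quadratic form
\[
\Phi(s)=\delta(\sigma(s))+\kappa\sum_j s_j^2
\]
is positive definite. We take it as the metric, and take its minimizer $o$ on
$H$ as the origin. As $\Phi(s)=\Phi(o)+\Phi(s-o)$ on $H$, the point $m_F$ is the
minimizer of $\Phi$ on $\aff(F)$.

Let $F$ be a nonempty face, and let $C$ be the common support of the points of
$\rel(F)$. Then $\aff(F)$ consists of the points of $H$ supported in $C$. Let
$v_1,\ldots,v_p$ be the distinct vectors among the $g_j$ with $j\in C$, and let
$n_i$ be the number of times $v_i$ occurs. The map $\sigma$ sends $\aff(F)$ onto
the space $\Lambda$ of Lemma~\ref{lem:lhuilier}, and sends $\rel(F)$ to positive
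points.

For fixed $\sigma$, the form $\Phi$ is smallest when each $\sigma_i$ is divided
equally among its $n_i$ coordinates. So $m_F$ is obtained by equal division from
the minimizer of
\[
\delta(\sigma)+\kappa\sum_i\sigma_i^2/n_i
\]
on $\Lambda$. Since $\delta$ is positive definite, this minimizer tends to the
minimizer of $\delta$ as $\kappa\to0$. By Lemma~\ref{lem:lhuilier}, it is
positive for small $\kappa$, and then $m_F\in\rel(F)$.

A single small $\kappa$ serves for all the faces, so $P$ is perfectly centered by
Lemma~\ref{lem:feet}. Property $(*)$ follows from \cite[Theorem~1]{FW}.
\end{proof}

\begin{cor}
Every $d$-polytope with at most $d+3$ vertices or facets has an antiprism. It has
a projective image $P$ such that, for $0\leq k\leq d-1$, the number
$f_k(P+P^*)$ of $k$-faces of the Nesterov rounding equals the number of pairs
$G\subseteq F$ of nontrivial faces with $\dim F-\dim G=d-1-k$.
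\end{cor}

\section{Polytopes without antiprisms}

We now turn to the negative results. They rest on one half of a criterion of
Dobbins.

\begin{lemma}[\cite{Dobbins}, Theorem 3.2]\label{lem:dobbins}
A combinatorial type with an antiprism has two realizations $P$ and $Q$ in
$\RR^d$, both with the origin in their interior, such that
\[
\rel(F_Q)\cap\NN(F;P)\neq\emptyset
\]
for each nonempty face $F$ of $P$. Here $F_Q$ is the corresponding face of $Q$.
\end{lemma}

We fix such a pair $(P,Q)$ whenever a polytope is assumed to have an antiprism.
The vertices of $P$ and $Q$ with label $v$ are written $p_v$ and $q_v$.

\begin{lemma}\label{lem:quotient}
If $P$ has an antiprism, then so does every polytope whose face lattice is an
interval of the face lattice of $P$.
\end{lemma}
\begin{proof}
The subintervals of a given interval are the faces of one face of the dual of
the antiprism.
\end{proof}

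\subsection{Cyclic polytopes}

Suppose that all small subsets of a set $A$ of vertices span faces. By
Lemma~\ref{lem:dobbins}, these faces have normal vectors in a common space of
dimension at most $|A|$. We will turn this into a bound on $|A|$. The last step
is a variant of the familiar argument that a matrix close to the identity has
large rank, see \cite{Alon}.

\begin{lemma}\label{lem:rank}
Let $(P,Q)$ be as in Lemma~\ref{lem:dobbins}. Let $A$ and $O$ be disjoint sets of
vertices of $P$ with $|A|\geq3$ and $O\neq\emptyset$. Let $\mathcal{D}$ be the
space of affine dependences among the points of $A\cup O$, and put
$k=\dim\mathcal{D}$. Suppose that
\begin{enumerate}
\item[(i)] $A\setminus\{a,b\}$ is the vertex set of a face, for all distinct
$a,b\in A$;
\item[(ii)] for each $a\in A$, some $\ell_a\in\mathcal{D}$ is positive on
$O\cup\{a\}$.
\end{enumerate}
Then
\[
|A|\leq\binom{r+1}{2},\qquad\text{where }r=\binom{k+1}{2}.
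\]
\end{lemma}
\begin{proof}
Let $\mathcal{F}$ be the space of functions on $A\cup O$ spanned by the constant
$1$ and the functions $v\mapsto\langle q_a,p_v\rangle$ for $a\in A$. We have
$\dim\mathcal{F}\leq|A|+1$, and
\begin{equation}\label{eq:dep}
\sum_{v\in A\cup O}\ell(v)f(v)=0
\qquad\text{for all }\ell\in\mathcal{D},\;f\in\mathcal{F}.
\end{equation}
By (i) and Lemma~\ref{lem:dobbins}, for distinct $a,b\in A$ there is a function
$E_{ab}=E_{ba}\in\mathcal{F}$ which vanishes on $A\setminus\{a,b\}$ and is
positive on $O\cup\{a,b\}$.

For distinct $a,b,c$, the values of $E_{ab},E_{bc},E_{ca}$ at $a,b,c$ form a
nonsingular matrix, as its determinant is a sum of two positive products. Hence
for each $a\in A$ there is $u_a\in\mathcal{F}$ which equals $1$ at $a$ and
vanishes on $A\setminus\{a\}$. By the dimension bound, the functions in
$\mathcal{F}$ vanishing on $A$ are the multiples of a single function $h$,
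possibly zero. Thus
\begin{equation}\label{eq:Eab}
E_{ab}=\alpha_{ab}u_a+\alpha_{ba}u_b+\gamma_{ab}h,
\qquad \alpha_{ab},\alpha_{ba}>0 .
\end{equation}

We first eliminate $h$. Split $O$ into $O_+$, $O_-$ and $O_0$ according to the
sign of $h$. If $h\neq0$, define a linear form on $\mathcal{D}$ by
\[
Z(\ell)=\sum_{o\in O_+}\ell(o)h(o)=\sum_{o\in O_-}\ell(o)|h(o)| ,
\]
where the two sums agree by \eqref{eq:dep}. If $h=0$, put $Z(\ell)=\ell(o_0)$
for a fixed $o_0\in O$. In both cases $Z(\ell_a)>0$ for all $a$, by (ii).

Let $\Pi$ be the following family of linear forms $\pi$ on $\mathcal{F}$. Each
comes with a quadratic form $w_\pi$ on $\mathcal{D}$:
\begin{align*}
\pi(f)&=f(o), & w_\pi(\ell)&=Z(\ell)\,\ell(o), & &o\in O_0,\\
\pi(f)&=|h(o')|f(o)+h(o)f(o'), & w_\pi(\ell)&=\ell(o)\,\ell(o'),
 & &o\in O_+,\;o'\in O_- .
\end{align*}
Then $\pi(h)=0$, $\pi(E_{ab})>0$ and $w_\pi(\ell_a)>0$. Moreover, summing over
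the family gives
\[
\sum_{\pi\in\Pi}w_\pi(\ell)\,\pi(f)=Z(\ell)\sum_{o\in O}\ell(o)f(o).
\]
We take $\ell=\ell_a$ and $f=u_a$, and use \eqref{eq:dep}:
\begin{equation}\label{eq:negative}
\sum_{\pi\in\Pi}w_\pi(\ell_a)\,\pi(u_a)=-Z(\ell_a)\,\ell_a(a)<0 .
\end{equation}

Put $\Pi_a=\{\pi\in\Pi:\pi(u_a)<0\}$. Applying $\pi$ to \eqref{eq:Eab} shows that
\begin{equation}\label{eq:compare}
\pi(u_a)>\frac{\alpha_{ba}}{\alpha_{ab}}\,|\pi(u_b)|
\qquad\text{for }\pi\in\Pi_b\text{ and }a\neq b .
\end{equation}
In particular, the sets $\Pi_a$ are pairwise disjoint. Define quadratic forms
$S_b$ on $\mathcal{D}$, and numbers $M_{ab}$, by
\[
S_b=\sum_{\pi\in\Pi_b}|\pi(u_b)|\,w_\pi,\qquad M_{ab}=S_b(\ell_a)\geq0 .
\]
From \eqref{eq:negative} and \eqref{eq:compare} we obtain
\[
M_{aa}>\sum_{\pi\notin\Pi_a}w_\pi(\ell_a)\,\pi(u_a)
\geq\sum_{b\neq a}\frac{\alpha_{ba}}{\alpha_{ab}}M_{ab}.
\]
So the nonnegative numbers $T_{ab}=\alpha_{ba}M_{ab}/(\alpha_{ab}M_{aa})$, for
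$a\neq b$, satisfy $\sum_{b\neq a}T_{ab}<1$. The symmetric matrix
\[
G_{ab}=\frac{M_{ab}M_{ba}}{M_{aa}M_{bb}}
\]
has unit diagonal, and $0\leq G_{ab}=T_{ab}T_{ba}\leq T_{ab}$ for $a\neq b$. It
is strictly diagonally dominant, and therefore positive definite.

The quadratic forms on $\mathcal{D}$ make up a space of dimension $r$. Let $X_a$
be the endomorphism $S\mapsto S(\ell_a)\,S_a/M_{aa}$ of this space. Then
$\tr(X_aX_b)=G_{ab}$. Hence the $X_a$ span a space of dimension $|A|$ on which
the form $\tr(X^2)$ is positive definite. The same form is negative definite on
the skew-symmetric $r\times r$ matrices. It follows that
$|A|\leq r^2-\binom r2=\binom{r+1}2$.
\end{proof}

We will need the rigidity of cyclic polytopes of even dimension
\cite{Sturmfels}: if $d$ is even, then in \emph{every} realization of $C(n,d)$,
any $d+2$ vertices have a unique affine dependence up to scaling, and its
coefficients are nonzero and alternate in sign in the standard order of the
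vertices.

\begin{quote}
\textbf{Theorem~\ref{thm:cyclic}}~
For $n>d\geq40$, the following are equivalent: (a) $C(n,d)$ has a perfectly
centered realization; (b) $C(n,d)$ has an antiprism; (c) $n\leq d+3$.
\end{quote}
\begin{proof}
Theorem~\ref{thm:few} shows that (c) implies (a), and we know that (a) implies
(b). Suppose that (b) holds with $n\geq d+4$. The vertex figure of $C(n,d)$ at
its first vertex is $C(n-1,d-1)$. By Lemma~\ref{lem:quotient}, we may therefore
assume that $d=40$ and $n\geq44$.

We apply Lemma~\ref{lem:rank} with
\[
A=\{2,4,\ldots,44\},\qquad O=\{1,3,\ldots,43\}.
\]
Here $k=44-41=3$. Condition (i) holds because any $20$ vertices of $C(n,40)$ span
a simplex face.

For $a\in A$, delete the two vertices $a-1$ and $a+1$ from $A\cup O$, reading
$45$ as $1$. Let $\ell'_a$ be the dependence among the other $42$ vertices, scaled
so that $\ell'_a(a)>0$. As its signs alternate, it is positive on
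$O\setminus\{a-1,a+1\}$. The sum $\ell'=\sum_a\ell'_a$ is positive on all of $O$,
so $\ell_a=\ell'_a+\varepsilon\ell'$ satisfies (ii) for small $\varepsilon>0$.

Now $r=6$, and the lemma gives $22=|A|\leq21$, a contradiction.
\end{proof}

\begin{cor}\label{cor:gauss}
Let $P$ be the convex hull of $d+4$ independent standard Gaussian points in
$\RR^d$. The probability that $P$ has an antiprism tends to zero as
$d\to\infty$.
\end{cor}
\begin{proof}
The affine dependences among the points form a uniformly distributed
$3$-dimensional subspace of the hyperplane $\sum x_j=0$ in $\RR^{d+4}$. So we may
take $(g_j-\bar g)_j$ as a Gale transform, where the $g_j$ are independent
standard Gaussian vectors in $\RR^3$ and $\bar g$ is their mean.

Fix a Gale transform $\gamma_1,\ldots,\gamma_{44}$ of $C(44,40)$. It is in
general position. Hence there are disjoint open balls around the $\gamma_i$ such
that moving each $\gamma_i$ within its ball does not change which subsets have a
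positive linear dependence. With probability tending to one, every ball contains
one of the vectors $g_j-\bar g$. Select one from each ball. The points of $P$
whose labels were not selected span a face $F$, and the interval $[F,P]$ is the
face lattice of $C(44,40)$. Lemma~\ref{lem:quotient} and
Theorem~\ref{thm:cyclic} finish the proof.
\end{proof}

\subsection{Bounds on cliques}

For Theorem~\ref{thm:clique}, we will find a linear dependence among the vertices
of $Q$ whose two sides lie in the normal cones of different vertices of $P$. The
coefficients are controlled by the following universality theorem of P\'or. We
include a proof of the form we use.

\begin{lemma}[\cite{Por}]\label{lem:por}
Let $r,L\geq1$ and $K\geq2$ be integers. Every sufficiently long sequence of
vectors in $\RR^r$, any $r$ of which are linearly independent, has a subsequence
$v_1,\ldots,v_L$ with the following property. There are linear forms
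$f_1,\ldots,f_r$, positive on all the $v_i$, whose ratios $g_s=f_{s+1}/f_s$
satisfy
\[
g_s(v_j)\geq K\,g_s(v_i)\qquad\text{for }i<j\text{ and }1\leq s<r .
\]
\end{lemma}
\begin{proof}
By Ramsey's theorem, and after a choice of orientation, we may assume that any
$r$ terms taken in order have positive determinant.

Let $1\leq s<r$, and consider $r+2$ terms. Let $w,x,y,z$ be those in positions
$s,\ldots,s+3$. Write $[xy]$ for the determinant formed by the first $s-1$ terms,
then $x$ and $y$, and then the last $r-s-1$ terms. Put
\[
\chi_s=\frac{[wz][xy]}{[wx][yz]} .
\]
By Ramsey's theorem again, we may assume for each $s$ that $\chi_s\geq K$ holds
either always or never.

The second case is impossible. To see this, fix the $r-2$ outer terms, with a
long run of terms between the two groups. Modulo the outer terms, all members of
the run but the first lie in an open half-plane. Hence $[xy]=c_xc_y(t_y-t_x)$ on
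these members, with $c_x>0$ and $t_x$ increasing. This gives
\[
\chi_s=\frac{(t_z-t_w)(t_y-t_x)}{(t_x-t_w)(t_z-t_y)}
>\frac{t_y-t_x}{\min(t_x-t_w,\;t_z-t_y)} .
\]
The shortest gap between consecutive values of $t$ has more than $K$ gaps on one
side. Take it as one of the pairs $(w,x)$ and $(y,z)$, and take the outermost gap
on that side as the other pair. Then $\chi_s\geq K$.

Now let $a_1,\ldots,a_{r-1}$ be the first terms of the sequence, let
$b_2,\ldots,b_r$ be the last terms, and let $v_1,\ldots,v_L$ lie between them.
Define
\[
f_s(v)=\det(a_1,\ldots,a_{s-1},v,b_{s+1},\ldots,b_r).
\]
These forms are positive on the $v_i$. For $i<j$, take
$(w,x,y,z)=(a_s,v_i,v_j,b_{s+1})$. The Pl\"ucker relation gives
\[
\frac{g_s(v_j)}{g_s(v_i)}=\frac{[wy][xz]}{[wx][yz]}=1+\chi_s\geq K .
\]
\end{proof}

\begin{quote}
\textbf{Theorem~\ref{thm:clique}}~
For every $d$ there is a number $\omega(d)$ such that a $d$-polytope with an
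antiprism has at most $\omega(d)$ pairwise adjacent vertices.
\end{quote}
\begin{proof}
Let $(P,Q)$ be as in Lemma~\ref{lem:dobbins}, and suppose that $1,\ldots,n$ are
pairwise adjacent vertices, where $n$ is very large in terms of $d$. Write
$\NN_i=\NN(\{p_i\};P)$. These open convex cones are pairwise disjoint, and
$q_i\in\NN_i$.

Applying Lemma~\ref{lem:dobbins} to the edges, we get numbers $\mu_{ij}>0$ with
$\mu_{ij}\mu_{ji}=1$ such that $q_i+\mu_{ij}q_j$ lies in the closure of $\NN_i$.
For a set $I$ containing $i$ and positive coefficients $c_j$, it follows that
\begin{equation}\label{eq:winner}
\sum_{j\in I\setminus\{i\}}\frac{c_j}{c_i\mu_{ij}}<1
\quad\Longrightarrow\quad
\sum_{j\in I}c_jq_j\in\NN_i .
\end{equation}
Indeed, with $\theta_j=c_j/(c_i\mu_{ij})$, the vector on the right is $c_i$ times
$(1-\sum\theta_j)q_i+\sum\theta_j(q_i+\mu_{ij}q_j)$.

By Ramsey's theorem, we can pass to a long subsequence in which, for some
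$1\leq r\leq d$, any $r$ of the $q_i$ are linearly independent and any $r+1$ are
dependent. These vectors span a space of dimension $r$. We pass to a further long
subsequence given by Lemma~\ref{lem:por}, with $K>\max(2\,r!,\,9r^2)$, and
abbreviate $f_s(q_i)$ and $g_s(q_i)$ to $f_s(i)$ and $g_s(i)$.

For $j_1<\cdots<j_r$, consider $\det(f_s(j_t))_{s,t}$. Removing an inversion from
a permutation multiplies the absolute value of the corresponding term by at least
$K$. So the determinant lies between $\frac12$ and $\frac32$ times its diagonal
term. In particular, the $f_s$ are coordinates on the span of the $q_i$. By
Cramer's rule, any indices $i_0<\cdots<i_r$ satisfy a dependence
\begin{equation}\label{eq:radon}
\sum_{s\text{ even}}c_s\,q_{i_s}=\sum_{s\text{ odd}}c_s\,q_{i_s},
\end{equation}
where $c_s$ lies between $\frac12$ and $\frac32$ times
$\prod_{u<s}f_{u+1}(i_u)\prod_{u>s}f_u(i_u)$. Hence, for $s<t$, the number
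$\mu_{i_si_t}c_s/c_t$ is within a factor $3$ of
\[
\rho_{st}(i_s,\ldots,i_t)=
\frac{\mu_{i_si_t}\,f_t(i_t)}{f_{s+1}(i_s)\prod_{s<u<t}g_u(i_u)} .
\]

For $t\geq s+2$, color each increasing tuple $(i_s,\ldots,i_t)$ according to
whether $\rho_{st}>3r$, or $\rho_{st}<1/(3r)$, or neither. By Ramsey's theorem,
we may assume that the color depends only on $(s,t)$, with at least $r+2$ indices
remaining. The third color cannot occur, since moving $i_{s+1}$ changes
$\rho_{st}$ by a factor at least $K>9r^2$. We call $(s,t)$ \emph{large} in the
first case and \emph{small} in the second.

Next we compare different pairs $(s,t)$ on tuples with the same end points $a$
and $b$. Inserting an index $j$ just before $b$, or deleting the index $j$ just
after $a$, gives
\begin{align*}
\rho_{s,t+1}(a,\ldots,j,b)&=\frac{g_t(b)}{g_t(j)}\;\rho_{st}(a,\ldots,b),\\
\rho_{s+1,t}(a,\ldots,b)&=\frac{g_{s+1}(j)}{g_{s+1}(a)}\;\rho_{st}(a,j,\ldots,b).
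\end{align*}
Both factors exceed one. Therefore, if $(s,t)$ is large, then so is $(s,t+1)$
when $t<r$, and so is $(s+1,t)$ when $t\geq s+3$.

Fix a dependence \eqref{eq:radon}, and let $I$ be the set of positions on one
side of it. Let $s$ be the least element of $I$ for which $s+2\in I$ and
$(s,s+2)$ is large, or the greatest element of $I$ if there is none. For $t\in I$
with $t>s$, the pair $(s,t)$ is large. For $t\in I$ with $t<s$, the pair $(t,s)$
is small, because otherwise $(s-2,s)$ would be large. In both cases
\[
\frac{c_t}{c_s\,\mu_{i_si_t}}<\frac1r .
\]
Since $|I|\leq r$, it follows from \eqref{eq:winner} that this side of
\eqref{eq:radon} lies in $\NN_{i_s}$.

The argument applies to both sides. The same vector thus lies in the normal cones
of two different vertices of $P$, a contradiction.
\end{proof}

\begin{cor}\label{cor:neighborly}
Let $d\geq4$. A neighborly $d$-polytope with more than $\omega(d)$ vertices has no
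antiprism, and neither has its dual. The statements (a), (b) and (c) of
Theorem~\ref{thm:cyclic} are equivalent for all but finitely many pairs $(n,d)$
with $n>d\geq4$.
\end{cor}
\begin{proof}
For $d\geq4$, a neighborly polytope has a complete graph, which gives the first
claim. The implications from (c) to (a) and from (a) to (b) hold for every $d$.
By Theorems \ref{thm:cyclic} and \ref{thm:clique}, (b) can hold without (c) only
if $d\leq39$ and $n\leq\omega(d)$.
\end{proof}

\begin{note}
The proof of Theorem~\ref{thm:clique} gives a very large value of $\omega(d)$. The
first case which our results leave undecided is $C(8,4)$.
\end{note}

\end{document}
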